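\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\LIN}{\mathit{LIN}}
\newcommand{\lab}{\operatorname{lab}}

\title{Bayesian Agency: Tractable Menus versus Optimal Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{Bayesian principal-agent} problems with $n$ actions and $m$ outcomes, in which the distribution of the agent's type is arbitrary and is known only through samples.
Few samples determine a near-optimal contract with bounded payments, but finding one is \textsf{NP}-hard.
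We show that the principal can earn as much as this contract without finding it.
For any fixed $n$ and $\epsilon$, we learn in polynomial time an explicit menu of randomized contracts whose utility is within $\epsilon$ of that of the best bounded contract.
The menu implements a solution of a sum-of-squares relaxation \emph{without rounding it}.
It lets the agent inspect a few payments of a fictitious contract, and we prove that his inability to inspect more has almost no effect on his incentives.
A second construction runs in time $m^{\widetilde O(\sqrt n)}$ for fixed $\epsilon$.

We then show that both the menu and a bound on the number of actions are needed.
With two actions, an optimal single contract is \textsf{NP}-hard to approximate within an additive constant, and also within a factor $\ell^{1-\epsilon}$ for $\ell$ types. This answers a question of Castiglioni, Marchesi, and Gatti.
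With many actions, under subexponential hardness of Learning with Errors, no efficiently learnable truthful mechanism improves on the exact worst-case guarantee of linear contracts.
\end{abstract}

\section{Introduction}

A principal hires an agent whose action she cannot observe, and so she pays him according to the outcome.
In the \emph{Bayesian} version of this problem, she is also uncertain about his \emph{type}, which specifies the cost and the outcome distribution of each action.
A platform that posts terms for a large population of workers is in this position.

\citet{CMG21} asked what such a principal can achieve with limited computation.
They proved that \emph{linear contracts}, which pay a fixed share of the reward, have asymptotically the best worst-case guarantee among contracts computable in polynomial time.
Their hard instances use more actions as the approximation factor grows, and they left open whether good approximations are possible when the agent has few actions.

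Two later results offer partial ways around this hardness.
\citet{CMG22} compute a near-optimal \emph{menu of randomized contracts} in polynomial time, provided that all types are listed in the input.
However, a type is an $n\times m$ matrix together with a cost vector. A realistic prior has far too many types to list, and a menu fitted to a sample carries no guarantee for the next agent.
\citet{DFPS25} show that single contracts with bounded payments do generalize from few samples, but their learner needs an oracle for the \textsf{NP}-hard design problem.
Thus one class can be optimized, and the other can be learned.

In this paper, we ask whether an efficient principal who only has samples can earn as much as the best contract, or whether linear contracts are the limit.
The answer depends on the number of actions.

\subsection{Original Contributions}

Let $\OPT_H$ be the utility of the best contract with payments in $[0,H]$, where rewards and costs lie in $[0,1]$.
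Some bound on payments is necessary, since unbounded contracts cannot be learned from any finite number of samples~\citep{DFPS25}.

Section~\ref{sec:main} contains our main result.
For every prior, a menu of randomized contracts with utility at least $\OPT_H-\epsilon$ can be learned in time
\[
(mH/\epsilon)^{O(nH^2\epsilon^{-4}\log n)}
\]
(Theorem~\ref{thm:main}).
The menu is listed explicitly, the agent best responds exactly, and ties may be broken arbitrarily.
To our knowledge, this is the first polynomial-time scheme that matches the best bounded contract for arbitrary priors and arbitrarily many outcomes, even with two actions.
Theorem~\ref{thm:sqrt} lowers the exponent to $\widetilde O(\sqrt n)\cdot\operatorname{poly}(H/\epsilon)$, with a mechanism that is truthful up to an exponentially small error.

The idea is that a convex relaxation of contract design can be \emph{offered to the agent}.
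A solution of the sum-of-squares relaxation, which we call a \emph{pseudo-contract}, looks like a distribution over contracts to anyone who reads only a few payments.
We let the agent choose which payments to read, sample those, and pay conditional expectations.
We prove that his resulting utility is almost a linear function of the pseudo-contract.
The principal's utility is bounded below by a difference of two such functions, so she can optimize by semidefinite programming.
The integrality gap plays no role, because nothing is rounded.

Section~\ref{sec:linear} shows that the picture is reversed when there are many actions.
If the best linear contract earns $u$, no mechanism earns more than $u(1+\ln(1/u))$.
We construct instances in which a bounded contract essentially attains this bound, while no polynomial-time learner earns $u+\delta$ with any truthful mechanism, assuming subexponential hardness of Learning with Errors (Theorem~\ref{thm:lwe}).
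This extends the conclusion of \citet{CMG21} to randomized menus, with exact constants.
For statistical query algorithms, which include ours, we prove unconditionally that the exponent of $m$ must grow with $n$ (Theorem~\ref{thm:sq}).

Section~\ref{sec:two} settles the question of \citet{CMG21} for single contracts.
With two actions and $\ell$ listed types, the optimum is \textsf{NP}-hard to approximate within a factor $\ell^{1-\epsilon}$, and within an additive constant (Theorem~\ref{thm:two}).
Hence the menu in Theorem~\ref{thm:main} cannot be replaced by one contract.

\subsection{Related Works}

The computational study of Bayesian contracts began with \citet{CMG21} and \citet{GSW21}; the latter prove \textsf{APX}-hardness with a constant number of actions.
Additive approximation schemes are known for deterministic menus with a constant number of outcomes~\citep{CMG22} and for single contracts with single-dimensional types~\citep{BCC25}.
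For listed types, the algorithm of \citet{CMG22} already competes with all mechanisms. Our positive results are new only when the types cannot be listed.

We use the sampling model of \citet{DFPS25}.
Under the weaker feedback of observed outcomes, \citet{Zhu23} show that learning bounded contracts takes exponentially many rounds in $m$.
In pricing, \citet{BCKW10} observed that lotteries can be optimized by linear programming when item prices cannot. \citet{DHN14} showed that this program overfits a sample, and that competing with all lottery menus takes exponentially many samples.

Several of our tools are borrowed.
The relaxations are those of \citet{SA90} and \citet{Las01}, and reweighting a pseudo-expectation is a standard operation.
Predicting directly from a relaxation is familiar in improper learning~\citep{KKMS08,Chr14}; our contribution is to make it work against an agent who chooses what to ask.
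Mixing a contract with the rewards to absorb incentive errors is due to \citet{DRT21}.
Theorem~\ref{thm:sqrt} is inspired by quantum maximum finding~\citep{DH96} and by the link between quantum queries and sums of squares~\citep{KLW15}, although its proof is elementary.
Section~\ref{sec:linear} turns the Merlin--Arthur protocol of \citet{AW09} into a contract. It follows earlier uses of that protocol for hardness of approximation~\citep{ARW17}, and of lattices for hardness of learning~\citep{KS09}.
Section~\ref{sec:two} adapts techniques from item pricing~\citep{GHK05,CLN13a,CLN13b}.

\section{Preliminaries}

Section~\ref{sec:model} describes the model, Section~\ref{sec:mech} the mechanisms, and Section~\ref{sec:learn} the algorithms that we allow.

\subsection{The Bayesian Principal-Agent Problem}\label{sec:model}

There are a set $A$ of $n\ge2$ actions and a set $\Omega$ of $m$ outcomes, with known rewards $r\in[0,1]^\Omega$.
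A \emph{type} $\theta$ gives each action $a$ a distribution $F_{\theta,a}$ over $\Omega$ and a cost $c_{\theta,a}\in[0,1]$.
At least one action costs zero, which ensures participation.
We write $\Theta$ for the set of all types with rational entries, and $\mu$ for the prior on $\Theta$.

A \emph{contract} is a vector $p\in\mathbb R_+^\Omega$. It is \emph{$H$-bounded} if $p\in[0,H]^\Omega$, and we always take $H\ge1$.
The agent's utility is
\[
V_\theta(p)=\max_{a\in A}\,\{F_{\theta,a}\cdot p-c_{\theta,a}\}.
\]
The principal's utility $U_\theta(p)$ is the largest value of $F_{\theta,a}\cdot(r-p)$ among the maximizing actions.
We denote by $\OPT$, $\OPT_H$, and $\LIN$ the suprema of $\E_{\theta\sim\mu}U_\theta(p)$ over all contracts, over $H$-bounded contracts, and over linear contracts $p=tr$ with $t\in[0,1]$.
All three lie in $[0,1]$.

\subsection{Menus and Mechanisms}\label{sec:mech}

A \emph{menu} is a set of finitely supported lotteries over contracts.
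As in \citet{CMG22}, the agent picks a lottery, sees the contract drawn from it, and then acts.

\begin{definition}
A \emph{mechanism} assigns a lottery $\gamma^\theta$ to every report $\theta\in\Theta$.
It is \emph{$\zeta$-truthful} if $\E_{p\sim\gamma^\theta}V_\theta(p)\ge\E_{p\sim\gamma^{\theta'}}V_\theta(p)-\zeta$ for all $\theta,\theta'\in\Theta$.
Its \emph{value} is $\E_{\theta\sim\mu}\E_{p\sim\gamma^\theta}U_\theta(p)$.
\end{definition}

A finite menu, and in particular a single contract, is a $0$-truthful mechanism: each report is assigned its favorite lottery.

\subsection{Learning Algorithms}\label{sec:learn}

A \emph{learning algorithm} receives $r$ and independent samples from $\mu$, and outputs a description of a mechanism.
Its running time also bounds the time needed to draw a contract from $\gamma^\theta$, given a report $\theta$.
We omit polynomial factors in the bit length of the input numbers, and we allow coins of any rational bias.

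A \emph{statistical query} algorithm~\citep{Kea98} receives no samples. Instead, it submits functions $g:\Theta\to[-1,1]$ and receives $\E_\mu g$ up to an adversarial error, bounded by the \emph{tolerance}.

\section{Tractable Menus versus Optimal Contracts}\label{sec:main}

Section~\ref{sec:pseudo} reduces our problem to approximating the function $V_\theta$ by a polynomial with suitable certificates.
Sections~\ref{sec:const} and~\ref{sec:sqrt} give two such approximations.
Throughout, we fix a rational $\epsilon\in(0,1)$ and set
\[
\alpha=\epsilon/4,\qquad \eta=\epsilon^2/64,\qquad K=\lceil H/\eta\rceil,\qquad M=mK .
\]

\subsection{Pseudo-Contracts and Their Implementation}\label{sec:pseudo}

We write payments in unary.
A point $z\in\{-1,1\}^{\Omega\times[K]}$ has $M$ coordinates and encodes the contract
\[
p_\omega(z)=\frac HK\sum_{j\in[K]}\frac{1+z_{\omega,j}}2 .
\]
For $t\in\{0,\alpha\}$, let $p^t(z)=(1-t)p(z)+tr$ and $u^t_{\theta,a}(z)=F_{\theta,a}\cdot p^t(z)-c_{\theta,a}$.

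We identify functions of $z$ with multilinear polynomials, and write $z^S=\prod_{i\in S}z_i$.
Let $\Sigma_d$ be the cone of sums of squares of polynomials of degree at most $d$.
Then $\Sigma_d\Sigma_e\subseteq\Sigma_{d+e}$.
Every nonnegative function of at most $d$ coordinates lies in $\Sigma_d$, being the square of such a function.
In particular, $p^t_\omega$ and $H-p^t_\omega$ lie in $\Sigma_1$.

\begin{definition}
A \emph{pseudo-contract} of order $d\ge1$ is a linear functional $\pE$ on polynomials of degree at most $4d$ such that $\pE 1=1$ and $\pE f\ge0$ for all $f\in\Sigma_{2d}$.
A \emph{disclosure} of order $d$ is a finite family $Q=(Q_\sigma)_\sigma$ of elements of $\Sigma_d$ with $\sum_\sigma Q_\sigma=1$.
\end{definition}

Evaluation at a point $z$ is a pseudo-contract.
One should think of $Q_\sigma(z)$ as the probability of sending the signal $\sigma$ when the contract is $z$.
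Given $\pE$, a disclosure defines a genuine lottery $\gamma(Q)$, which draws the contract
\[
p^\sigma=\pE[Q_\sigma\,p^\alpha]\big/\pE[Q_\sigma]\qquad\text{with probability }\pE[Q_\sigma].
\]
Indeed, the probabilities are nonnegative and sum to one, and $0\le\pE[Q_\sigma p^t_\omega]\le H\,\pE[Q_\sigma]$.
So each $p^\sigma$ is $H$-bounded, and signals of probability zero contribute nothing to the sums below.

Fix a family $\mathcal Q$ of disclosures of order $d$, and offer the menu $\{\gamma(Q):Q\in\mathcal Q\}$.
A \emph{plan} of the agent consists of some $Q\in\mathcal Q$ and an action $a(\sigma)$ for each signal.
Its \emph{payoff polynomials} for type $\theta$ are
\[
\Pi^t=\sum_\sigma Q_\sigma\,u^t_{\theta,a(\sigma)},\qquad t\in\{0,\alpha\}.
\]
The agent's expected utility from the plan is $\pE\,\Pi^\alpha$.

\begin{definition}
A polynomial $W^t_\theta$ is a \emph{proxy} for $(\theta,t)$ with respect to $\mathcal Q$ if:
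\begin{itemize}
\item[\textnormal{(P1)}] $W^t_\theta-u^t_{\theta,a}\in\Sigma_d$ for every action $a$;
\item[\textnormal{(P2)}] $\overline\Pi-W^t_\theta+\eta\in\Sigma_d$ for some convex combination $\overline\Pi$ of payoff polynomials $\Pi^t$ of plans.
\end{itemize}
\end{definition}

A proxy does not depend on $\pE$.
Condition (P1) will show that no plan earns much more than the proxy, and (P2) that some plan earns almost as much.
The following lemma makes contract design a linear problem, type by type.

\begin{lemma}\label{lem:implement}
Suppose that proxies exist for all $\theta$ and $t$, and let $g_\theta=(W^\alpha_\theta-W^0_\theta)/\alpha$.
\begin{itemize}
\item[\textnormal{(a)}] For every pseudo-contract $\pE$ of order $d$, if type $\theta$ follows a plan within $\eta$ of his optimal utility, then the principal earns at least $(1-\alpha)(\pE g_\theta-2\eta/\alpha)$.
\item[\textnormal{(b)}] For every $H$-bounded $p^\star$ there is a point $z^\star$ with $g_\theta(z^\star)\ge U_\theta(p^\star)-2\eta/\alpha$ for all $\theta$.
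\item[\textnormal{(c)}] $|g_\theta(z)|\le H+1$ for all $\theta$ and $z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $u^\alpha_{\theta,a}-u^0_{\theta,a}=\alpha F_{\theta,a}\cdot(r-p(z))$ and $r-p^\alpha(z)=(1-\alpha)(r-p(z))$.
Hence the principal's utility from a plan is exactly
\[
\frac{1-\alpha}{\alpha}\big(\pE\,\Pi^\alpha-\pE\,\Pi^0\big).
\]
By (P1), $W^0_\theta-\Pi^0=\sum_\sigma Q_\sigma(W^0_\theta-u^0_{\theta,a(\sigma)})\in\Sigma_{2d}$, so $\pE\,\Pi^0\le\pE W^0_\theta$.
By (P2), some plan gives the agent at least $\pE W^\alpha_\theta-\eta$, so the plan he follows has $\pE\,\Pi^\alpha\ge\pE W^\alpha_\theta-2\eta$.
This proves (a).

(b) At every point $z$, a payoff polynomial is an average of the values $u^t_{\theta,a}(z)$. Thus (P1) and (P2) give
\begin{equation}\label{eq:sandwich}
V_\theta(p^t(z))\le W^t_\theta(z)\le V_\theta(p^t(z))+\eta .
\end{equation}
Let $z^\star$ encode $p^\star$ rounded down to multiples of $H/K\le\eta$.
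Then $W^0_\theta(z^\star)\le V_\theta(p^\star)+\eta$. Moreover,
\[
W^\alpha_\theta(z^\star)\ge V_\theta\big((1-\alpha)p^\star+\alpha r\big)-\eta\ge V_\theta(p^\star)+\alpha U_\theta(p^\star)-\eta ,
\]
where the last step evaluates the action that $\theta$ takes under $p^\star$.

(c) The contracts $p^\alpha(z)$ and $p^0(z)$ differ by at most $\alpha H$ in each coordinate. So \eqref{eq:sandwich} gives $|g_\theta(z)|\le H+\eta/\alpha$.
\end{proof}

\begin{lemma}\label{lem:learn}
Suppose that the coefficients of proxies can be computed in time $M^{O(d)}$.
In time polynomial in $M^d$ and $\log(1/\delta)$, one can learn a pseudo-contract that has the following property with probability at least $1-\delta$.
If every type follows a plan within $\eta$ of his optimal utility, the principal's expected utility is at least $\OPT_H-\epsilon$.
\end{lemma}

\begin{proof}
Let $J\le(M+1)^{4d}$ be the number of sets of at most $4d$ coordinates.
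A pseudo-contract is a vector $y_S=\pE z^S$, indexed by these sets, such that $y_\emptyset=1$ and the matrix $(y_{S\triangle S'})_{|S|,|S'|\le2d}$ is positive semidefinite.
Its $2\times2$ minors give $|y_S|\le1$.
By diagonal dominance, every vector with $y_\emptyset=1$ and $|y_S|\le1/J$ for $S\ne\emptyset$ is feasible.
The feasible set is therefore bounded, contains a known ball, and has an exact separation oracle.
So the ellipsoid method~\citep{GLS88} finds an exactly feasible rational point that maximizes a given linear function up to $\epsilon/6$, in polynomial time.

By Lemma~\ref{lem:implement}(c), each coefficient of $g_\theta$ has absolute value at most $H+1$.
Take $O(H^2J^2\epsilon^{-2}\log(J/\delta))$ samples and let $\widehat g$ be the empirical mean of $g_\theta$.
By Hoeffding's inequality, with probability at least $1-\delta$, every coefficient of $\widehat g$ is within $\epsilon/(6J)$ of its expectation.
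In that event, $|\pE\widehat g-\E_\mu\pE g_\theta|\le\epsilon/6$ for all pseudo-contracts simultaneously.

We output an $(\epsilon/6)$-maximizer $\pE$ of $\pE\widehat g$.
Comparing it with evaluation at the points $z^\star$ of Lemma~\ref{lem:implement}(b) gives $\E_\mu\pE g_\theta\ge\OPT_H-2\eta/\alpha-\epsilon/2$.
By Lemma~\ref{lem:implement}(a) and $\OPT_H\le 1$, the principal earns at least
\[
\OPT_H-\alpha-4\eta/\alpha-\epsilon/2=\OPT_H-\epsilon .\qedhere
\]
\end{proof}

The algorithm only estimates the means of bounded coefficients, so it is a statistical query algorithm.

\subsection{A Constant Number of Actions}\label{sec:const}

In our first menu, the agent names a small set of coordinates and learns their values.
He can estimate the payment for each of his actions by naming a random sample of its outcomes.

\begin{theorem}\label{thm:main}
Let $d_1=nH^2\epsilon^{-4}\log n$.
There is an algorithm that takes samples from an arbitrary prior, runs in time polynomial in $(mH/\epsilon)^{d_1}$ and $\log(1/\delta)$, and lists a menu of lotteries over $H$-bounded contracts.
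With probability at least $1-\delta$, the principal's expected utility from this menu is at least $\OPT_H-\epsilon$, however the agent breaks ties.
\end{theorem}

\begin{proof}
Let $k=\lceil2H^2\eta^{-2}\ln n\rceil$ and $d=2nk=O(d_1)$.
For each set $S$ of at most $nk$ coordinates, $\mathcal Q$ contains the disclosure $Q_\sigma(z)=\mathbf 1[z_S=\sigma]$, $\sigma\in\{-1,1\}^S$.
The corresponding menu can be listed in time $M^{O(d)}$.
By Lemma~\ref{lem:learn}, it suffices to construct proxies.

Fix $\theta$ and $t$, and drop them from the notation.
Let $f_a$ be the product of $F_{\theta,a}$ and the uniform distribution on $[K]$.
Then $u_a(z)=b_a+\beta\,\E_{i\sim f_a}z_i$, for constants $b_a$ and $\beta=(1-t)H/2$.
Draw an array $I=(i_{a,h})_{a\in A,h\in[k]}$ of independent coordinates with $i_{a,h}\sim f_a$, and define
\[
u_a^I(z)=b_a+\frac\beta k\sum_{h\in[k]}z_{i_{a,h}},\qquad W=\E_I\max_{a\in A}u^I_a .
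\]
Enumerating the arrays gives the coefficients of $W$ in time $M^{O(d)}$.

For any action $a'$, we have $W-u_{a'}=\E_I[\max_a u^I_a-u^I_{a'}]$.
This is an average of nonnegative functions of at most $nk$ coordinates each, which proves (P1).

For (P2), consider the plan that inspects the coordinates in $I$ and takes an action $a(I,z)$ maximizing $u^I_a(z)$.
Let $\overline\Pi$ be the average over $I$ of its payoff polynomial.
If $I'$ is an independent copy of $I$, then $\overline\Pi(z)=\E_{I,I'}\,u^{I'}_{a(I,z)}(z)$.
Put $Y_{I,I'}=\max_a(u^I_a-u^{I'}_a)$.
The function
\[
u^{I'}_{a(I,z)}(z)-\max_a u^I_a(z)+Y_{I,I'}(z)
\]
is nonnegative and depends on at most $d$ coordinates. Averaging it gives
\begin{equation}\label{eq:first}
\overline\Pi-W+\E_{I,I'}Y_{I,I'}\in\Sigma_d .
\end{equation}
Swapping any entries of $I$ with the corresponding entries of $I'$ preserves their joint law.
Hence $\E_{I,I'}Y_{I,I'}=\E_{I,I'}\overline Y_{I,I'}$, where, for independent uniform signs $\xi_{a,h}$,
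\[
\overline Y_{I,I'}(z)=\E_\xi\max_{a\in A}\frac\beta k\sum_{h\in[k]}\xi_{a,h}\big(z_{i_{a,h}}-z_{i'_{a,h}}\big).
\]
For fixed $I,I',z$, each of the $n$ terms in this maximum is centered and sub-Gaussian with variance parameter at most $H^2/k$.
So $\overline Y_{I,I'}(z)\le H\sqrt{2\ln n/k}\le\eta$.
Thus $\eta-\overline Y_{I,I'}$ is a nonnegative function of at most $d$ coordinates, and $\eta-\E_{I,I'}Y_{I,I'}\in\Sigma_d$.
Adding this to \eqref{eq:first} proves (P2).
\end{proof}

\subsection{A Square-Root Exponent}\label{sec:sqrt}

Inspecting coordinates costs at least one query per action.
General disclosures can identify a near-best action with order about $\sqrt n$.

Call $f$ a \emph{$d$-test} if both $f$ and $1-f$ lie in $\Sigma_d$.
Averages of $d$-tests are $d$-tests.
The product of a $d$-test $f$ and an $e$-test $g$ is a $(d+e)$-test, since $1-fg=(1-f)+f(1-g)$.

\begin{observation}\label{obs:compose}
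If $f$ is a $d$-test and $\varphi$ is a univariate polynomial of degree at most $k$ that is nonnegative on $[0,1]$, then $\varphi(f)\in\Sigma_{kd}$.
\end{observation}

\begin{proof}
The roots of a nonzero $\varphi$ in $(0,1)$ have even multiplicity.
So $\varphi(x)$ is a positive constant times a product of factors $(x-a)^2+b^2$, $x+c$, and $1-x+c$, with $c\ge0$.
After substituting $f$, the quadratic factors lie in $\Sigma_{2d}$ and the linear ones in $\Sigma_d$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $(v_a)_{a\in A}$ be $1$-tests with rational coefficients, and let $L\ge2$ be an integer.
For some $d=O(\sqrt n\,L^4\log(nL))$ depending only on $n$ and $L$, one can compute in time $M^{O(d)}$ a disclosure $(Q_a)_{a\in A}$ of order $d$ such that
\[
\sum_{a\in A}Q_av_a-v_{b}+\frac6L\in\Sigma_d\qquad\text{for every }b\in A .
\]
\end{lemma}

\begin{proof}
Set $N=L\lceil\sqrt n\rceil$, $\tau=(LN)^{-2}$, $k=\lceil L^2\ln(LN)\rceil$, and $d=(L+2)Nk$.

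\paragraph{Univariate polynomials.}
For $j\in[L]$, let $\varphi_j(x)=\Pr[\mathrm{Bin}(k,x)\ge kj/L]$, a polynomial of degree at most $k$.
By Hoeffding's inequality, $\varphi_j(x)\le\tau$ for $x\le(j-1)/L$, and $\varphi_j(x)\ge1-\tau\ge 1/2$ for $x\ge(j+1)/L$.
Therefore, on $[0,1]$,
\begin{equation}\label{eq:steps}
\varphi_j(x)\Big(x-\frac{j-1}L\Big)+\tau\ge0
\qquad\text{and}\qquad
2\varphi_j(x)-x+\frac{j+1}L\ge0 .
\end{equation}
With $T_N$ the Chebyshev polynomial of degree $N$, define
\[
\phi(x)=\frac{1-T_N(1-2x)}{2N^2x},\qquad \psi(x)=\frac{1-\phi(x)}x .
\]
At $x=\sin^2\vartheta$, we have $\phi(x)=\sin^2(N\vartheta)/(N\sin\vartheta)^2$. In particular $\phi(0)=1$, and both $\phi$ and $\psi$ are polynomials of degree less than $N$.
On $[0,1]$ they satisfy
\begin{equation}\label{eq:fejer}
0\le\phi\le1,\qquad x\,\phi(x)\le N^{-2},\qquad 0\le\psi\le N^2 .
\end{equation}
The last bound follows from Markov's inequality for polynomials, which gives $|\phi'|\le N^2$.

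\paragraph{The disclosure.}
Let $y_{a,j}=\varphi_j(v_a)$ and $\bar y_j=\frac1n\sum_ay_{a,j}$. These are $k$-tests by Observation~\ref{obs:compose}.
We scan the levels $j=L,\dots,1$. At level $j$, we stop and output $a$ with probability $y_{a,j}\psi(\bar y_j)/n$, and we continue with the remaining probability $\phi(\bar y_j)$.
If we never stop, we output a fixed action $a_1$.

Formally, let $\rho_j=\prod_{i=j+1}^L\phi(\bar y_i)$ for $0\le j\le L$, and let
\[
Q_{a,j}=\rho_j\,y_{a,j}\,\psi(\bar y_j)/n\quad(j\ge1),\qquad Q_{a,0}=\rho_0\,\mathbf 1[a=a_1].
\]
Put $s_j=\sum_aQ_{a,j}$ and $Q_a=\sum_jQ_{a,j}$.
Then $s_0=\rho_0$, and $s_j=\rho_j(1-\phi(\bar y_j))=\rho_j-\rho_{j-1}$ for $j\ge1$.
Hence $\sum_aQ_a=\sum_js_j=1$.
By Observation~\ref{obs:compose} and \eqref{eq:fejer}, each $s_j$ and each $\rho_j\psi(\bar y_j)/N^2$ with $j\geq 1$ is an $LNk$-test, and $Q_a\in\Sigma_d$.
The construction uses polynomially many arithmetic operations on rational polynomials of degree $O(d)$, so it takes time $M^{O(d)}$.

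\paragraph{The chosen action is not far below the level.}
For $j\ge1$,
\begin{align*}
\sum_aQ_{a,j}v_a-\frac{j-1}Ls_j+\tau N^2
={}&\frac{\rho_j\psi(\bar y_j)}n\sum_a\Big[y_{a,j}\Big(v_a-\frac{j-1}L\Big)+\tau\Big]\\
&+\tau\big[N^2-\rho_j\psi(\bar y_j)\big].
\end{align*}
This lies in $\Sigma_d$ by \eqref{eq:steps} and Observation~\ref{obs:compose}.
For $j=0$, we have directly $\sum_aQ_{a,0}v_a+s_0/L\in\Sigma_d$.
Summing over $j$ and using $L\tau N^2=1/L$, we obtain
\begin{equation}\label{eq:low}
\sum_aQ_av_a-\sum_{j=0}^L\frac{j-1}Ls_j+\frac1L\in\Sigma_d .
\end{equation}

\paragraph{No action is far above the level.}
For $j<L$, write $s_j=\phi(\bar y_{j+1})s'_j$, where $s'_j$ is the product of the other factors of $s_j$, and so is an $LNk$-test. Then
\begin{align*}
s_j\Big(\frac{j+2}L-v_b\Big)+\frac{2n}{N^2}
={}&s_j\Big[2n\bar y_{j+1}-v_b+\frac{j+2}L\Big]\\
&+2ns'_j\big[N^{-2}-\bar y_{j+1}\phi(\bar y_{j+1})\big]+\frac{2n}{N^2}(1-s'_j).
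\end{align*}
The first bracket lies in $\Sigma_k$ by \eqref{eq:steps}, since $n\bar y_{j+1}-y_{b,j+1}\in\Sigma_k$.
The second lies in $\Sigma_{Nk}$ by \eqref{eq:fejer}.
So the left side lies in $\Sigma_d$.
For $j=L$, we have directly $s_L\big(\frac{L+2}L-v_b\big)\in\Sigma_d$.
Summing over $j$ and using $2nL/N^2\le2/L$, we obtain
\[
\sum_{j=0}^L\frac{j+2}Ls_j-v_b+\frac2L\in\Sigma_d .
\]
Adding this to \eqref{eq:low} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:sqrt}
Let $d_2=\sqrt n\,(H/\epsilon^2)^4\log(nH/\epsilon)$ and $0<\zeta\le\epsilon^2/64$.
There is a learning algorithm that runs in time polynomial in $(mH/\epsilon)^{d_2}$, $\log(1/\delta)$, and $\log(1/\zeta)$, and outputs a $\zeta$-truthful mechanism with $H$-bounded contracts.
For every prior, with probability at least $1-\delta$, its value is at least $\OPT_H-\epsilon$.
The same bound holds if the agent uses any strategy that is at least as good for him as reporting truthfully and best responding.
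\end{theorem}

\begin{proof}
Let $L=\lceil6(H+1)/\eta\rceil$, and take $d=O(d_2)$ from Lemma~\ref{lem:max}.
Let $\mathcal Q$ consist of all disclosures of order $d$ whose signals are the actions.
The functions $v_a=(u^t_{\theta,a}+1)/(H+1)$ are $1$-tests.
With $(Q_a)$ from Lemma~\ref{lem:max}, the polynomial $W^t_\theta=\sum_aQ_au^t_{\theta,a}+\eta$ satisfies (P1).
It satisfies (P2) through the plan that obeys the signal.
So Lemma~\ref{lem:learn} provides a pseudo-contract $\pE$.

Given a report $\theta$, the mechanism finds $Q\in\mathcal Q$ that maximizes $\sum_a\pE[Q_au^\alpha_{\theta,a}]$ up to $\zeta$, and uses the lottery $\gamma(Q)$.
This is a semidefinite program in the Gram matrices of the $Q_a$, indexed by the $J'$ sets of at most $d$ coordinates.
The constant term of the constraint $\sum_aQ_a=1$ says that their traces sum to one, so the feasible set is bounded.
Taking every Gram matrix to be the identity divided by $nJ'$ gives a feasible point, and the ball of radius $1/(nJ')$ around it in the affine constraint space is also feasible.
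The ellipsoid method thus returns an exactly feasible $Q$ in the stated time.

Any plan can be turned into an obedient plan with the same payoff polynomials, by merging the signals that lead to the same action.
Hence no plan, and in particular no misreport, gives the agent more than the optimum of this program.
A truthful report gives him at least that optimum minus $\zeta\le\eta$.
This proves $\zeta$-truthfulness, and Lemma~\ref{lem:learn} gives the utility bound.
\end{proof}

\section{Linear Contracts versus Tractable Mechanisms}\label{sec:linear}

We now let the number of actions grow.
Section~\ref{sec:instances} builds instances in which beating linear contracts requires predicting an inner product, and Section~\ref{sec:limits} draws the consequences.
The target is the following guarantee, a continuous form of the argument in \citet[Theorem~3]{CMG21}.

\begin{observation}\label{obs:linear}
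Every mechanism has value at most $\LIN\,(1+\ln(1/\LIN))$, read as $0$ if $\LIN=0$.
\end{observation}

\begin{proof}
The agent's utility is nonnegative, so the value is at most the optimal welfare $\E_\mu V_\theta(r)$.
Let $R(t)$ be the expected reward under the contract $tr$.
The function $t\mapsto V_\theta(tr)$ vanishes at $0$, and its slope is almost everywhere the expected reward of the chosen action.
So $\E_\mu V_\theta(r)=\int_0^1R(t)\,dt$.
Finally, $R(t)\le\min\{1,\LIN/(1-t)\}$, and integrating gives the claim.
\end{proof}

\subsection{A Family of Hard Instances}\label{sec:instances}

\paragraph{Construction.}
Fix a rational $u\in(0,1)$, positive integers $K,B,T$ and $\kappa\le BT$, and a prime $q>2B$.
Let $\Delta=(1-u)/K$, and define the cost levels $c_j=j\Delta$ for $0\le j\le K$.
Put
\[
G_j=\frac1q\Big\lceil\frac{qu}{1-c_j}\Big\rceil,\qquad G_{-1}=0,
\]
so that $G_K=1$.
Identify $\F_q$ with $\{0,\dots,q-1\}$, and let $\lab(b)$ be the least $j$ with $b<qG_j$.
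For uniform $b$, we have $\Pr[\lab(b)\le j]=G_j$.

Pad each $x\in\F_q^\kappa$ with zeros and split it into blocks $x_1,\dots,x_B\in\F_q^T$.
Let $\widehat x:\F_q\to\F_q^T$ be the polynomial curve of degree less than $B$ with $\widehat x(i)=x_i$ for $i\in[B]$.

There is a null outcome with reward $0$.
The other outcomes are the tuples $(i,t,y,v)$ in $\{0,\dots,K\}\times\F_q\times\F_q^T\times\F_q$, and they have reward $1$.
There is a null action, which costs nothing and yields the null outcome.
The other actions, called \emph{work}, are the polynomials $h$ over $\F_q$ of degree at most $2B-2$.
Thus
\[
n=q^{2B-1}+1,\qquad m=(K+1)q^{T+2}+1 .
\]
For the type $\theta(x,j)$, every work action costs $c_j$. Action $h$ draws a uniform $t\in\F_q$ and yields the outcome
\[
\Big(\lab\big(h(1)+\dots+h(B)\big),\;t,\;\widehat x(t),\;h(t)\Big).
\]

Fix a distribution of errors $e\in\F_q$, and let $\nu=\Pr[\lab(b+e)\ne\lab(b)]$ for an independent uniform $b$.
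For $s\in\F_q^\kappa$, the prior $\mu_s$ draws a uniform $x$ and sets $j=\lab(\langle x,s\rangle+e)$.
The prior $\mu_*$ instead sets $j=\lab(b)$ for an independent uniform $b$.

\paragraph{Overview.}
An action is a claim about the agent's cost together with a proof of that claim.
A contract that knows $s$ can check the proof from one outcome, and pay exactly the cost.
Without $s$, the cost appears independent of the outcome distributions. The principal then faces a procurement problem in which all prices are equally profitable.

For functions $w_0,\dots,w_K:\F_q^\kappa\to[0,1]$, define the statistic
\[
S_w(x,j)=(1-c_j)\,w_j(x)-\Delta\sum_{i>j}w_i(x)\in[-1,1].
\]

\begin{lemma}\label{lem:hard}
Let $s\ne0$.
\begin{itemize}
\item[\textnormal{(a)}] Under $\mu_s$, we have $\LIN\ge u$ and $\OPT_1\ge u(1+\ln(1/u))-1/K-2B/q-\nu$.
\item[\textnormal{(b)}] Given a $\zeta$-truthful mechanism, let $w_j(x)$ be the probability that type $\theta(x,j)$ works after reporting truthfully. Then its value under $\mu_s$ is at most $\E_{\mu_s}S_w+K\zeta$.
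\item[\textnormal{(c)}] For all functions $w$, we have $\E_{\mu_*}S_w\le u+(K+1)/q$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Completeness.}
Since $s\ne0$, both $\langle x,s\rangle$ and $\langle x,s\rangle+e$ are uniform.
Types with $j=0$ work for free, so $\LIN\ge G_0\ge u$.

Consider the contract that pays $c_i$ on outcome $(i,t,y,v)$ if $v=\langle y,\widehat s(t)\rangle$, and pays nothing otherwise.
It never pays more than the reward.
The polynomial $h^\star(t)=\langle\widehat x(t),\widehat s(t)\rangle$ is an action, and $h^\star(1)+\dots+h^\star(B)=\langle x,s\rangle$.
With probability $1-\nu$ we have $j=\lab(\langle x,s\rangle)$, and then $h^\star$ is paid exactly $c_j$.
Any other polynomial agrees with $h^\star$ at fewer than $2B$ points, so its expected payment is at most $2B/q$.
In this event some work action is a best response, and the principal earns at least $1-c_j-2B/q$.
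Summation by parts gives
\[
\E[1-c_j]=u+\Delta\sum_{j<K}G_j\ge u+\Delta\sum_{j<K}\frac u{1-j\Delta}\ge u+u\ln\frac1u-\Delta .
\]
Since $\Delta\le1/K$, this proves (a).

\emph{Soundness.}
Fix $x$, and let $V_j\ge0$ be the expected utility of the truthful type $\theta(x,j)$.
This type can report $\theta(x,j+1)$ and copy its actions, saving $\Delta$ whenever he works.
Thus $V_j\ge V_{j+1}+\Delta w_{j+1}(x)-\zeta$, and so $V_j\ge\Delta\sum_{i>j}w_i(x)-K\zeta$.
The principal earns the welfare $(1-c_j)w_j(x)$ minus $V_j$. This proves (b).

Under $\mu_*$, the level $j$ is independent of $x$.
The coefficient of $\E w_i(x)$ in $\E_{\mu_*}S_w$ is $(G_i-G_{i-1})(1-c_i)-\Delta G_{i-1}$.
For $i=0$ this is $G_0\le u+1/q$.
For $i\ge1$ it equals $G_i(1-c_i)-G_{i-1}(1-c_{i-1})$. This is at most $1/q$, because both terms lie in $[u,u+1/q]$.
This proves (c).
\end{proof}

\subsection{The Limits of Tractable Mechanisms}\label{sec:limits}

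We use the following form of the Learning with Errors assumption of \citet{Reg09}.
For Regev's parameters, the best known algorithms take time $2^{\Omega(\kappa)}$.

\begin{assumption}\label{ass:lwe}
There are a constant $\lambda\in(1/2,1)$, primes $q=q(\kappa)\in[\kappa^2,\kappa^{O(1)}]$, and integer errors $e=e(\kappa)$ with $|e|/q\to0$ in probability, with the following property.
No algorithm running in time $2^{\kappa^\lambda}$ distinguishes, with constant advantage, independent samples $(x,\langle x,s\rangle+e)$ from uniform samples in $\F_q^\kappa\times\F_q$.
Here $x$ is uniform, and $s$ is uniform and common to all samples.
\end{assumption}

\begin{theorem}\label{thm:lwe}
Under Assumption~\ref{ass:lwe}, for every rational $u\in(0,1)$ and every $\delta>0$, there are $\zeta>0$ and a family of instances with
\[
n=m^{o(1)},\qquad \LIN\ge u,\qquad \OPT_1\ge u\big(1+\ln(1/u)\big)-\delta,
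\]
such that no polynomial-time learning algorithm outputs, with probability at least $2/3$ on each instance, a $\zeta$-truthful mechanism of value at least $u+\delta$.
\end{theorem}

\begin{proof}
Choose $\lambda'\in(1/2,\lambda)$, and set $T=\lceil\kappa^{\lambda'}\rceil$, $B=\lceil\kappa/T\rceil$, $K=\lceil4/\delta\rceil$, and $\zeta=\delta/(4K)$.
Then $n=m^{o(1)}$ and $B/q\to0$.
The map $\lab$ is constant on each of $K+1$ intervals, so $\nu\to0$.
By Lemma~\ref{lem:hard}(a), the priors $\mu_s$ with $s\ne0$ have the stated properties for large $\kappa$.

Suppose that a polynomial-time learner succeeds on all of them.
We convert each sample $(x,b)$ into the type $\theta(x,\lab(b))$. This produces samples from $\mu_s$ in one case and from $\mu_*$ in the other.
We run the learner and its mechanism within their time bounds, treating any invalid output as the zero contract.
This defines functions $w$ as in Lemma~\ref{lem:hard}(b).

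For a fresh sample $(x,j)$, we run the mechanism on the $K+1$ reports $\theta(x,i)$ and compute the best responses.
This gives an unbiased estimate of $S_w(x,j)$ that lies in $[-1,1]$.
So $O(\delta^{-2})$ fresh samples estimate the mean of $S_w$ within $\delta/8$, with probability at least $0.99$.
We accept if the estimate exceeds $u+\delta/2$.

Under $\mu_s$ with $s\ne0$, the mean is at least $u+3\delta/4$ whenever the learner succeeds, by Lemma~\ref{lem:hard}(b).
Under $\mu_*$, it is always at most $u+\delta/4$ for large $\kappa$, by Lemma~\ref{lem:hard}(c).
The distinguisher thus has advantage at least $0.6$ for large $\kappa$.
It runs in time $m^{O(1)}=2^{O(\kappa^{\lambda'}\log\kappa)}$, contradicting Assumption~\ref{ass:lwe}.
\end{proof}

The theorem matches Observation~\ref{obs:linear} at every value of $u$, and a near-best linear contract is efficiently learnable~\citep{DFPS25}.
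Taking $u$ close to $1/e$ shows that, with many actions, the best possible additive loss is exactly $1/e$.
Taking $u$ close to $e^{1-\rho}$ shows that a factor $\rho$ is lost already when $\OPT_1$ is about $\rho e^{1-\rho}$.

The same instances give an unconditional bound when the number of actions is a large constant.
Its proof is the usual one for parities~\citep{Kea98}.

\begin{theorem}\label{thm:sq}
For every rational $u\in(0,1)$ and every $\delta>0$, there is $\zeta>0$ such that the following holds for each integer $C\ge2$.
There is a family of instances with $n=2^{O(C\log C)}$, $\LIN\ge u$, and $\OPT_1\ge u(1+\ln(1/u))-\delta$ on which no algorithm making $m^C$ statistical queries of tolerance $m^{-C}$ outputs, with probability at least $2/3$ on each instance, a $\zeta$-truthful mechanism of value at least $u+\delta$.
\end{theorem}

\begin{proof}
Take $K$ and $\zeta$ as before, $e=0$, $B=3C+1$, and $\kappa=BT$.
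Choose a prime $q>2B$ with $q=O(B)$ such that $2B/q$ and $(K+1)/q$ are at most $\delta/4$, and let $T\to\infty$.
Lemma~\ref{lem:hard}(a) gives the stated properties, and $q^\kappa=\Omega(m^B)$.

For a function $g(x,j)\in[-1,1]$, write $\E_{\mu_s}g-\E_{\mu_*}g=q^{-\kappa}\sum_xZ_x$, where
\[
Z_x=g(x,\lab(\langle x,s\rangle))-\E_b\,g(x,\lab(b)).
\]
For uniform $s$ and linearly independent $x,x'$, the variables $Z_x$ and $Z_{x'}$ are independent and centered.
At most $(q+1)q^\kappa$ pairs are linearly dependent, and $|Z_x|\le2$.
By Chebyshev's inequality, $|\E_{\mu_s}g-\E_{\mu_*}g|>m^{-C}$ for at most a fraction $4(q+1)q^{-\kappa}m^{2C}$ of all $s$.

Fix the algorithm's coins and answer each query with its mean under $\mu_*$.
The queries and the output then do not depend on $s$.
Apply the bound above to the $m^C$ queries and to the statistic $S_w$ of the output.
For all but an $O(m^{3C-B})=o(1)$ fraction of $s$, all answers are valid for $\mu_s$, and $\E_{\mu_s}S_w\le\E_{\mu_*}S_w+m^{-C}$.
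If the output is $\zeta$-truthful, Lemma~\ref{lem:hard} bounds its value by $u+\delta/2+m^{-C}$, which is less than $u+\delta$ for large $m$.
Averaging over the coins shows that some $s\ne0$ defeats the algorithm with probability $1-o(1)$.
\end{proof}

\section{Single Contracts with Two Actions}\label{sec:two}

Finally, we return to single contracts and to priors given as a list of $\ell$ types.
With two actions, linear contracts lose a factor $O(\ell)$~\citep[Section~3.1]{CMG21}, so the first bound below is nearly tight.

\begin{theorem}\label{thm:two}
The following problems are \textnormal{\textsf{NP}}-hard, even with two actions.
\begin{itemize}
\item[\textnormal{(i)}] Approximating $\OPT$, or $\OPT_1$, within a factor $\ell^{1-\epsilon}$, for any fixed $\epsilon>0$.
\item[\textnormal{(ii)}] Approximating $\OPT$, or $\OPT_1$, within an additive error $\epsilon_0$, for some constant $\epsilon_0>0$.
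\end{itemize}
\end{theorem}

\begin{proof}
In both parts, one action is free and yields an outcome $\omega_0$ with reward $0$.
The other action of type $\theta$ costs $1-b_\theta$, where we call $b_\theta\in[0,1]$ the \emph{budget}. It has a distribution $F_\theta$ over the remaining outcomes, all of which have reward $1$.

Given a contract $p$, define \emph{prices} $y_\omega=1-p_\omega+p_{\omega_0}$ for $\omega\ne\omega_0$. Then
\[
U_\theta(p)=(F_\theta\cdot y)\,\mathbf 1[F_\theta\cdot y\le b_\theta]-p_{\omega_0}.
\]
We give the types weights proportional to their probabilities, and call the weighted sum of the first term the \emph{revenue} of $y$.
Up to normalization, $\OPT$ is at most the supremum of the revenue over all real vectors $y$, and $\OPT_1$ is at least the revenue of any $y$ with entries in $[0,1]$.
We prove (i) here and (ii) in the Appendix.

For every $\epsilon'>0$, it is \textsf{NP}-hard to decide whether the independence number $\iota$ of an $N$-vertex graph is at least $N^{1-\epsilon'}$ or at most $N^{\epsilon'}$~\citep{Zuc07}.
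Take $\epsilon'=\epsilon/3$.

\paragraph{Construction.}
Let $k=\lceil1/\epsilon'\rceil$, $L=N^k$, and $\Lambda=4L^2$.
Number the $k$-tuples of vertices from $1$ to $L$.
Two tuples \emph{conflict} if their vertices are adjacent in some coordinate.
Let $D_i$ consist of $i$ and all tuples that conflict with it.
Each tuple $i$ gives an outcome and two types, so $\ell=2L$.
The \emph{main} type has $F_i$ uniform on $D_i$, budget $b_i=\Lambda^{-i}$, and weight $\Lambda^i$.
The \emph{guard} type has all its mass on $i$, budget $0$, and weight $\Lambda^{L+2}$.

\paragraph{Completeness.}
Let $I$ be a maximum independent set.
Set $y_i=|D_i|\,b_i\le1$ for $i\in I^k$, and $y_i=0$ otherwise.
Each main type in $I^k$ pays exactly its budget, so the revenue is at least $\iota^k$.

\paragraph{Soundness.}
A main type contributes at most $1$, and guard $i$ contributes $\Lambda^{L+2}\min\{y_i,0\}$.
If the revenue is nonnegative, every price is therefore at least $-L\Lambda^{-L-2}\ge-\Lambda^{-L-1}$.
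Call a main type $i$ \emph{good} if $b_i/L\le F_i\cdot y\le b_i$.
All other types contribute at most $1$ in total.

Each good $i$ has a witness $w(i)\in D_i$ with $y_{w(i)}\ge b_i/L$.
If $i<i'$ are both good, then $w(i)\notin D_{i'}$, since otherwise
\[
F_{i'}\cdot y\ge b_i/L^2-\Lambda^{-L-1}\ge3b_{i'} .
\]
Hence no two good types that are their own witnesses conflict.
In each coordinate, their vertices form an independent set, so there are at most $\iota^k$ of them.

To every other good type $i$, assign a coordinate in which it is adjacent to $w(i)$, together with its own vertex in that coordinate.
If $i<i'$ received the same pair, then $w(i)\in D_{i'}$, which is impossible.
So there are at most $kN$ such types, and the revenue is at most $\iota^k+kN+1$.

The two cases thus give revenue at least $L^{1-\epsilon'}$ and at most $(k+2)L^{\epsilon'}$.
The ratio exceeds $\ell^{1-\epsilon}$ for large $N$.
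\end{proof}

\section{Discussion}

Whether computational limits justify linear contracts depends on the number of actions and on what the principal may offer.
If she must post one contract, the problem is hard already with two actions.
If she may offer lotteries and the agent has few actions, she can efficiently match the best bounded contract for every population.
With many actions, and under a standard cryptographic assumption, no truthful mechanism learned from samples improves on linear contracts in the worst case.

Our algorithms are far from practical, since their exponents are large polynomials in $H/\epsilon$ and they use $m^{O(d)}$ samples.
We also leave the dependence on $n$ open.
For statistical query algorithms and small fixed $\epsilon$, the exponent of $m$ lies between $\Omega(\log n/\log\log n)$ and $O(\sqrt n\log n)$.
For general algorithms, our lower bound needs a growing number of actions.
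An exponent polylogarithmic in $n$ would yield a quasi-polynomial agnostic learner for disjunctions with constant error (Observation~\ref{obs:disj} in the Appendix). The fastest such learner that we know takes time $2^{\widetilde O(N^{1/3})}$ on $N$ variables~\citep{DKR25}.

\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:two}(ii)]
We reduce from maximum cut in cubic graphs, which is \textsf{APX}-hard~\citep{AK00}.
Each of the $N$ vertices is an outcome.
Each vertex has two types concentrated on it: one with budget $1/3$ and weight $23$, and one with budget $1$ and weight $13$.
Each edge has a type that is uniform on its endpoints, with budget $2/3$ and weight $2$.
The total weight is $39N$.

Given real prices $y$, let $S=\{v:y_v\le1/3\}$. Round the prices to $1/3$ on $S$ and to $1$ elsewhere.
The revenue from a vertex becomes $12$ or $13$, respectively, and does not decrease.
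It increases by at least $13/3$ if $y_v\in(1/3,2/3]$.
The revenue from an edge $vv'$ is $(y_v+y_{v'})\mathbf 1[y_v+y_{v'}\le4/3]$.
It can decrease only if both endpoints lie outside $S$ and one of them has price at most $2/3$.
We charge the loss, which is at most $4/3$, to that endpoint.
Each vertex is charged at most $4<13/3$, so rounding does not reduce the total revenue.

Let $e(S)$ count the edges inside $S$, so that $3|S|=2e(S)+\mathrm{cut}(S)$.
The rounded revenue is
\[
12|S|+13(N-|S|)+\tfrac23e(S)+\tfrac43\mathrm{cut}(S)=13N+\mathrm{cut}(S).
\]
Hence $\OPT=\OPT_1=1/3+\max_S\mathrm{cut}(S)/(39N)$.
The maximum cut has at least $3N/4$ edges, so a small additive error gives a small relative error for maximum cut.
\end{proof}

\begin{observation}\label{obs:disj}
An algorithm that learns a $\zeta$-truthful mechanism of value at least $\OPT_1-\epsilon$, with $n=m=N+2$, yields an agnostic learner for monotone disjunctions on $N$ variables with excess error $2\epsilon+2\zeta$.
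\end{observation}

\begin{proof}
Use a null outcome with reward $0$, and outcomes $0,1,\dots,N$ with reward $1$.
An example $x\subseteq[N]$ with label $y\in\{0,1\}$ becomes a type with a null action and work actions $0,\dots,N$, each costing $y/2$.
Action $i$ yields outcome $i$ if $i\in x$, and outcome $0$ otherwise.
The contract that pays $1/2$ on a set $D\subseteq[N]$ earns $\frac12(\Pr[y=0]+\mathrm{acc})$, where $\mathrm{acc}$ is the accuracy of the disjunction $\mathbf 1[x\cap D\ne\emptyset]$.

Given a mechanism, let $w(x)$ be the probability that type $(x,1)$ works.
As in Lemma~\ref{lem:hard}(b), the principal earns at most $w(x)/2$ from type $(x,1)$, and at most $1-w(x)/2+\zeta$ from type $(x,0)$.
Her value is therefore at most $\frac12(\Pr[y=0]+\mathrm{acc}')+\zeta$, where $\mathrm{acc}'$ is the accuracy of predicting $1$ with probability $w(x)$.
So $\mathrm{acc}'\ge\mathrm{acc}-2\epsilon-2\zeta$ for every $D$.
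\end{proof}

\end{document}
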